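# Kozlov–Maz'ya iteration is Landweber iteration: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxwell proved that the Kozlov–Maz'ya alternating method for the elliptic Cauchy problem is a Landweber iteration with step 1, for an operator of norm at most 1. His theorem has a Neumann version and a Dirichlet version, proved separately through nine lemmas. We prove both versions together, with no lemmas, from a one-line identity between four harmonic functions. Their normal derivatives give the Neumann version, and their traces give the Dirichlet version. As a by-product, we answer Maxwell's question of whether the Dirichlet version can be posed on all of $H^{1/2}$.

## 1. Introduction

Let the boundary of a domain $\Omega$ be divided into an accessible part $S$ and an inaccessible part $B$. The Cauchy problem is

$$-\Delta u=f\ \text{ in }\Omega,\qquad u=\sigma\ \text{ and }\ \partial_n u=\tau\ \text{ on }S. \tag{1}$$

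The Kozlov–Maz'ya method imposes the two conditions on $S$ alternately. At each step it takes the complementary data on $B$ from the previous iterate.

### Previous results

Kozlov and Maz'ya [7] and Kozlov, Maz'ya and Fomin [8] introduced the method and proved that it converges and regularizes (1). The energy norm on $H^{-1/2}$ used below comes from [7].

Du and Jelassi [3] showed that the method is equivalent to a preconditioned Richardson iteration for the Steklov–Poincaré formulation of Ben Belgacem and El Fekih [2]. They also obtained stopping rules with optimal estimates.

Maxwell [9, Propositions 1 and 3, Lemmas 4 and 10] proved the theorem considered here: the method is exactly Landweber iteration for the natural maps from data on $B$ to data on $S$. For each version he does four things:

1. He computes an adjoint operator.
2. He matches the linear parts of the two iterations.
3. He matches their constant parts.
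4. He estimates an operator norm.

A ninth lemma shows that the relevant Dirichlet data lie in $H^{1/2}_{00}$.

Recently Guchhait, Muntean and Lind [6] showed that, if (1) has a solution, the iteration errors are generated by alternating orthogonal projections in $H^1(\Omega)/\mathbb R$. They deduced convergence for exact data from von Neumann's theorem. Maxwell's identities also hold when (1) has no solution, which is the usual situation with noisy data.

### What is new

The main contribution is the proof in Section 3. It establishes Maxwell's theorem in full: both versions, both norm bounds and the membership statements, for Lipschitz domains and arbitrary data.

The idea is to work with the *increments* of the iteration. Each increment is harmonic and vanishes on one part of the boundary. For such functions, Maxwell's inner product of the normal derivatives equals his inner product of the traces. His two versions therefore become a single statement, and that statement follows directly from the weak form of the Neumann conditions. We compute no adjoint and do not split the iteration into linear and constant parts.

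The underlying orthogonality relations are not new. They appear in [6], and Maxwell's lemmas use them along with similar differences of solutions. Our identity is also an instance of the classical principle that alternating projections are gradient steps for half a squared distance (see [1]). A proof through that principle would need a quotient space, the identification of each half-step with an affine projection, and the gradient formula. It would then still need the table in Section 3 to reach Maxwell's operators. We need only the table and two displayed lines.

Section 4 derives the usual consequences. Section 5 answers a question left open in [9, Section 4]. Neither is needed for the main proof.

## 2. Setting and statement

The setting is that of [9]. The domain $\Omega\subset\mathbb R^n$ is bounded, connected and Lipschitz. The decomposition $\partial\Omega=S\cup\Pi\cup B$ is a Lipschitz dissection [10], where $S$ and $B$ are nonempty, open, and have common boundary $\Pi$.

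The space $H^{1/2}_{00}(B)$ consists of the functions in $H^{1/2}(\partial\Omega)$ that vanish on $S$, regarded as functions on $B$. Its dual is $H^{-1/2}(B)$. The spaces on $S$ are defined symmetrically. Fix arbitrary data

$$f\in H^1(\Omega)^*,\qquad \sigma\in H^{1/2}(S),\qquad \tau\in H^{-1/2}(S).$$

All functions on $\Omega$ below are real and lie in $H^1(\Omega)$. Write

$$a(z,\chi)=\int_\Omega\nabla z\cdot\nabla\chi .$$

If $-\Delta z=f$, the normal derivative, or *flux*, $\partial_Bz\in H^{-1/2}(B)$ is defined as usual by

$$(\partial_Bz)(\chi|_B)=a(z,\chi)-f(\chi)\qquad\text{for all }\chi\text{ with }\chi|_S=0. \tag{2}$$

The flux $\partial_Sz$ is defined symmetrically. For harmonic functions, $f$ is replaced by $0$.

The Dirichlet problem and the mixed Dirichlet–Neumann problems are uniquely solvable in $H^1(\Omega)$, with continuous dependence on the data [10, Chapter 4]. This standard consequence of the Lax–Milgram lemma is needed to state the theorem. It is the only outside fact used in the proof.

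**The iteration.** For $\psi\in H^{-1/2}(B)$ and $\phi\in H^{1/2}(B)$, define $v=\mathcal N\psi$ and $w=\mathcal D\phi$ by

$$\begin{aligned}
-\Delta v&=f, & v|_S&=\sigma, & \partial_Bv&=\psi,\\
-\Delta w&=f, & \partial_Sw&=\tau, & w|_B&=\phi .
\end{aligned}$$

The two versions of the method iterate the maps

$$\mathrm{KM}(\psi)=\partial_B\,\mathcal D\big((\mathcal N\psi)|_B\big),\qquad 
\mathrm{MK}(\phi)=\mathcal N\big(\partial_B\mathcal D\phi\big)\big|_B .$$

Problem (1) can be written as $N\psi=\tau$ or as $D\phi=\sigma$, where

$$N\psi=\partial_S\mathcal N\psi,\qquad D\phi=(\mathcal D\phi)|_S .$$

All these maps are affine. A subscript $0$ denotes the linear part, obtained by setting $f$, $\sigma$ and $\tau$ to zero.

Call $\phi$ *compatible* if some function in $H^{1/2}(\partial\Omega)$ equals $\sigma$ on $S$ and $\phi$ on $B$. The compatible $\phi$ form the affine space written $\hat\phi+H^{1/2}_{00}(B)$ in [9].

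**The inner products.** Give the spaces

$$X=\{x:\ \Delta x=0,\ x|_S=0\},\qquad Y=\{y:\ \Delta y=0,\ y|_B=0\}$$

the inner product $a$. By well-posedness, the following four maps are isomorphisms:

$$H^{-1/2}(B)\xleftarrow{\ \text{flux}\ }X\xrightarrow{\ \text{trace}\ }H^{1/2}_{00}(B),\qquad
H^{-1/2}(S)\xleftarrow{\ \text{flux}\ }Y\xrightarrow{\ \text{trace}\ }H^{1/2}_{00}(S). \tag{3}$$

Maxwell's inner products $\langle\cdot,\cdot\rangle$ on the four boundary spaces are, by definition, those that make these maps unitary [9, Section 1.1]. Norms and adjoints refer to these inner products.

**Theorem (Maxwell).** *The following hold whether or not (1) has a solution.*

**(N)** *The operator $N_0:H^{-1/2}(B)\to H^{-1/2}(S)$ has norm at most $1$. For every $\psi\in H^{-1/2}(B)$,*

$$\mathrm{KM}(\psi)=\psi+N_0^*(\tau-N\psi).$$

**(D)** *The operator $D_0$ maps $H^{1/2}_{00}(B)$ into $H^{1/2}_{00}(S)$ with norm at most $1$. For every compatible $\phi$, we have $\sigma-D\phi\in H^{1/2}_{00}(S)$ and*

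$$\mathrm{MK}(\phi)=\phi+D_0^*(\sigma-D\phi).$$

The right-hand sides are the Landweber steps, with step size $1$, for $N\psi=\tau$ and $D\phi=\sigma$. Thus the Kozlov–Maz'ya iterates and the Landweber iterates coincide.

## 3. Proof

Take any $v$ with $-\Delta v=f$ and $v|_S=\sigma$, and any $x\in X$. Name their fluxes and traces on $B$:

$$\psi=\partial_Bv,\quad \phi=v|_B,\qquad \zeta=\partial_Bx,\quad\eta=x|_B .$$

Then $v=\mathcal N\psi$ and $x=\mathcal N_0\zeta$. Every $\psi$ arises in this way, by solving a mixed problem. So does every compatible $\phi$, by solving a Dirichlet problem. By (3), so does every $\zeta\in H^{-1/2}(B)$ and every $\eta\in H^{1/2}_{00}(B)$.

Let $w=\mathcal D\phi$ and $v^+=\mathcal N(\partial_Bw)$ be the next two iterates after $v$, and let $p=\mathcal D_0\eta$. The boundary conditions defining these functions give the following table.

| function | lies in | data taken on | flux | trace |
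|---|---|---|---|---|
| $x$ | $X$ | $B$ | $\zeta$ | $\eta$ |
| $v^+-v$ | $X$ | $B$ | $\mathrm{KM}(\psi)-\psi$ | $\mathrm{MK}(\phi)-\phi$ |
| $x-p$ | $Y$ | $S$ | $N_0\zeta$ | $-D_0\eta$ |
| $w-v$ | $Y$ | $S$ | $\tau-N\psi$ | $-(\sigma-D\phi)$ |

In particular, every entry of the last column lies in $H^{1/2}_{00}$.

By (2), the condition $\partial_Sp=0$ says that $a(p,\cdot)$ vanishes on $Y$. Likewise, $\partial_B(v^+-w)=0$ says that $a(\cdot,v^+-w)$ vanishes on $X$. Therefore

$$a(x-p,\,w-v)=a(x,\,w-v)=a(x,\,v^+-v), \tag{4}$$

and, since $x-p\in Y$,

$$a(x-p,\,x-p)=a(x,x)-a(p,p)\le a(x,x). \tag{5}$$

The maps (3) are unitary, so we may evaluate the outer terms of (4) and (5) using either fluxes or traces. The flux column gives

$$\langle N_0\zeta,\ \tau-N\psi\rangle=\langle\zeta,\ \mathrm{KM}(\psi)-\psi\rangle,\qquad \|N_0\zeta\|\le\|\zeta\| .$$

The trace column gives

$$\langle D_0\eta,\ \sigma-D\phi\rangle=\langle\eta,\ \mathrm{MK}(\phi)-\phi\rangle,\qquad \|D_0\eta\|\le\|\eta\| .$$

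The first line holds for all $\zeta$, which is (N). The second holds for all $\eta$, which is (D). ∎

## 4. Consequences

### The adjoints

Maxwell starts from formulas for the adjoints. Here they are special cases of the theorem.

- Take $f=0$, $\sigma=0$ and $\psi=0$ in (N). Then $N_0^*\tau=\partial_Bq$, where $q$ is harmonic, $\partial_Sq=\tau$ and $q|_B=0$.
- Take $f=0$, $\tau=0$, $\phi=0$ and $\sigma\in H^{1/2}_{00}(S)$ in (D). Then $D_0^*\sigma=q|_B$, where $q$ is harmonic, $q|_S=\sigma$ and $\partial_Bq=0$.

### The two versions are unitarily equivalent

Under (3), both $N_0$ and $-D_0$ become the map $x\mapsto x-p$ from $X$ to $Y$. The last row of the table shows that the two residuals have the same norm:

$$\|\tau-N\psi\|=\|\sigma-D\phi\|=\|\nabla(w-v)\|_{L^2(\Omega)} .$$

### Regularization and rates

As in [9], these follow by quoting the textbook theorem on Landweber iteration [4, Sections 4.3 and 6.1]:

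> Let $A$ be an injective operator between Hilbert spaces with $\|A\|\le1$. Let $Az^\dagger=b$, $\|b^\delta-b\|\le\delta$ and $\lambda>1$. Starting from a fixed $z_0$, iterate $z_{k+1}=z_k+A^*(b^\delta-Az_k)$ until $\|b^\delta-Az_k\|$ first falls below $\lambda\delta$. Then the iteration stops, and the last iterate tends to $z^\dagger$ as $\delta\to0$. If $z^\dagger-z_0=(A^*A)^\mu\xi$ with $\mu>0$, its error is at most $c(\mu,\lambda)\,\delta^{2\mu/(2\mu+1)}\|\xi\|^{1/(2\mu+1)}$.

We check injectivity by the usual unique continuation argument. If $N_0\zeta=0$ or $D_0\eta=0$, then $x=p$, so $x$ has zero trace and zero flux on $S$. Take a ball $U$ centred on $S$ with $U\cap\partial\Omega\subset S$, and extend $x$ by zero to $U\setminus\Omega$. The extension lies in $H^1(U)$ because the trace vanishes, and it is weakly harmonic because the flux vanishes. It is zero on the nonempty open set $U\setminus\overline\Omega$. By analyticity and the connectedness of $\Omega$, we get $x=0$.

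Now suppose that (1) has a solution $u$. By the theorem, the quoted result applies to both Kozlov–Maz'ya iterations.

- For noisy Neumann data with $\|\tau^\delta-\tau\|_{H^{-1/2}(S)}\le\delta$, take
$$A=N_0,\qquad z_k=\psi_k,\qquad z^\dagger=\partial_Bu,\qquad b^\delta=\tau^\delta-N(0).$$
- For noisy Dirichlet data with $\|\sigma^\delta-\sigma\|_{H^{1/2}_{00}(S)}\le\delta$, the compatible functions are the same for $\sigma^\delta$ as for $\sigma$. Fix compatible $\hat\phi$ and $\phi_0$, and take
$$A=D_0,\qquad z_k=\phi_k-\hat\phi,\qquad z^\dagger=u|_B-\hat\phi,\qquad b^\delta=\sigma^\delta-D\hat\phi .$$

This gives the convergence and the order-optimal rates of [9, Propositions 2 and 4]. The source conditions printed there are the ones for $z_0=0$. For a general starting value, the condition must be placed on $z^\dagger-z_0$, as above.

## 5. Can $H^{1/2}_{00}$ be replaced by $H^{1/2}$?

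Maxwell [9, Section 4] wanted inner products on the full spaces $H^{1/2}(B)$ and $H^{1/2}(S)$ for which $\mathrm{MK}_0=I-D_0^*D_0$. He noted that his candidate fails and that it was unclear how to adjust it.

If $\Pi=\emptyset$, then $H^{1/2}_{00}=H^{1/2}$, and (D) supplies such inner products. We show that otherwise none exist, but that the identity does hold modulo constants.

For $\gamma\in H^{1/2}(S)$, let $E\gamma$ be the harmonic function with trace $\gamma$ on $S$ and zero flux on $B$.

**Proposition.**

**(a)** *If $\Pi\ne\emptyset$, then $\mathrm{MK}_0$ is not symmetric for any inner product that induces the topology of $H^{1/2}(B)$. In particular, it is not of the form $I-A^*A$ on that space.*

**(b)** *Give $H^{1/2}(B)/\mathbb R$ and $H^{1/2}(S)/\mathbb R$ the inner products $a(\mathcal D_0\eta,\mathcal D_0\eta')$ and $a(E\gamma,E\gamma')$, respectively. As an operator between these spaces, $D_0$ has norm at most $1$. For every $\phi\in H^{1/2}(B)$,*

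$$\mathrm{MK}(\phi)=\phi+D_0^*(\sigma-D\phi)\quad\text{in }H^{1/2}(B)/\mathbb R .$$

*Proof of (a).* We use two standard facts [5, Theorem 1.4.2.4 and Corollary 1.4.4.10, applied in Lipschitz charts]:

- The space $H^{1/2}_{00}(B)$ is continuously and densely embedded in $H^{1/2}(B)$.
- Every $\eta\in H^{1/2}_{00}(B)$ satisfies $\int_B\eta^2/\operatorname{dist}(\cdot,\Pi)<\infty$. Since $\Pi\neq\emptyset$, this excludes nonzero constants.

On $H^{1/2}_{00}(B)$, part (D) with zero data gives $\mathrm{MK}_0=I-D_0^*D_0$. This operator is self-adjoint, and (5) gives

$$\langle \mathrm{MK}_0\,\eta,\eta\rangle=\|\eta\|^2-\|D_0\eta\|^2=a(p,p).$$

If $\mathrm{MK}_0\,\eta=0$, then $p$ is constant, so $\eta=p|_B$ is constant, and hence $\eta=0$. An injective self-adjoint operator has dense range. Thus $\mathrm{MK}_0\big(H^{1/2}_{00}(B)\big)$ is dense in $H^{1/2}_{00}(B)$, and therefore in $H^{1/2}(B)$.

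On the other hand, $\mathcal D_01=1$ has zero flux, so $\mathrm{MK}_0\,1=0$. If $\mathrm{MK}_0$ were symmetric on $H^{1/2}(B)$, the nonzero vector $1$ would be orthogonal to its dense range. This is impossible. ∎

*Proof of (b).* The two inner products induce the quotient topologies, by well-posedness, the trace theorem and Poincaré's inequality. Since $D_01=1$, the operator $D_0$ acts between the quotients.

We repeat the argument of Section 3 half a step later. Given $\phi,\eta\in H^{1/2}(B)$, put

$$w=\mathcal D\phi,\quad v^+=\mathcal N(\partial_Bw),\quad w^+=\mathcal D(v^+|_B),\qquad p=\mathcal D_0\eta,\quad q=E(D_0\eta).$$

The boundary conditions give

$$v^+-w=E(\sigma-D\phi),\qquad w^+-w=\mathcal D_0\big(\mathrm{MK}(\phi)-\phi\big),\qquad p-q\in X,\qquad w^+-v^+\in Y .$$

By (2), both $v^+-w$ and $q$ are $a$-orthogonal to $X$, and $p$ is $a$-orthogonal to $Y$. Hence

$$a(q,\,v^+-w)=a(p,\,v^+-w)=a(p,\,w^+-w),\qquad a(q,q)=a(p,p)-a(p-q,\,p-q).$$

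The first identity says that $\langle D_0\eta,\sigma-D\phi\rangle=\langle\eta,\mathrm{MK}(\phi)-\phi\rangle$ for all $\eta$. The second gives $\|D_0\eta\|\le\|\eta\|$. ∎

## References

1. H. H. Bauschke and P. L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, Springer, 2011.
2. F. Ben Belgacem and H. El Fekih, On Cauchy's problem: I. A variational Steklov–Poincaré theory, *Inverse Problems* 21 (2005), 1915–1936.
3. D. T. Du and F. Jelassi, A preconditioned Richardson regularization for the data completion problem and the Kozlov–Maz'ya–Fomin method, *ARIMA* 13 (2010).
4. H. W. Engl, M. Hanke and A. Neubauer, *Regularization of Inverse Problems*, Kluwer, 1996.
5. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
6. A. Guchhait, A. Muntean and M. Lind, A new convergence proof for an iterative scheme for elliptic Cauchy problems based on alternating orthogonal projections, arXiv:2610.14600 (2026).
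7. V. A. Kozlov and V. G. Maz'ya, On iterative procedures for solving ill-posed boundary value problems that preserve differential equations, *Algebra i Analiz* 1 (1989), 144–170; English translation in *Leningrad Math. J.* 1 (1990), 1207–1228.
8. V. A. Kozlov, V. G. Maz'ya and A. V. Fomin, An iterative method for solving the Cauchy problem for elliptic equations, *Comput. Math. Math. Phys.* 31 (1991), 45–52.
9. D. Maxwell, Kozlov–Maz'ya iteration as a form of Landweber iteration, arXiv:1107.2194 (2011). Statement numbers refer to the arXiv version.
10. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
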